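\documentclass[10pt,conference]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Observation}{Observation}
\newtheorem{Remark}{Remark}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{On the Rate of Channel Polarization:\\ A Proof by a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Ar{\i}kan and Telatar that polar
codes of length $N$ have block error probability $o(2^{-N^\beta})$ for every
$\beta<\frac12$, at every rate below the symmetric capacity. The proof consists
of a geometric series, a maximum principle, and the weak law of large numbers.
It uses no martingale theory and does not assume that polarization takes place.
\end{abstract}

\section{Introduction}\label{sec:intro}

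Polar codes were introduced by Ar{\i}kan \cite{Arikan}, and the speed at which
their error probability decays was determined by Ar{\i}kan and Telatar
\cite{AT}. Our purpose is to give a simpler proof of the latter result. We
first collect the facts that we take from \cite{Arikan}. Logarithms are to
base~2.

For a binary-input discrete memoryless channel (B-DMC) $W$, write $I(W)$ for
the mutual information under a uniform input, and
$Z(W)=\sum_y\sqrt{W(y|0)W(y|1)}$ for the Bhattacharyya parameter. Both lie in
$[0,1]$, and
\begin{equation}\label{eq:IZ}
1-Z(W)\le I(W)\le\sqrt{1-Z(W)^2}.
\end{equation}

\subsection{The channel transform}

From $W$ one forms two new B-DMCs,
\begin{align*}
W^+(y_1y_2x_1|x_2)&=\tfrac12W(y_1|x_1\oplus x_2)W(y_2|x_2),\\
W^-(y_1y_2|x_1)&=\textstyle\sum_{x_2}W^+(y_1y_2x_1|x_2).
\end{align*}
Their parameters satisfy
\begin{gather}
I(W^-)+I(W^+)=2I(W),\label{eq:I}\\
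Z(W^+)=Z(W)^2,\quad Z(W)\le Z(W^-)\le 2Z(W).\label{eq:Z}
\end{gather}

\subsection{Polarization process}

Let $B_1,B_2,\ldots$ be independent fair bits. Put $W_0=W$, and let $W_{n+1}$
be $W_n^+$ if $B_{n+1}=1$ and $W_n^-$ if $B_{n+1}=0$. Write $I_n=I(W_n)$,
$Z_n=Z(W_n)$, and $N=2^n$. By \eqref{eq:I}, $E[I_n]=I(W)$ for all $n$.

\subsection{Polar coding}

Each value of $(B_1,\ldots,B_n)$ names one of $N$ synthesized channels. Any $K$
of these give a polar code of rate $K/N$ whose block error probability under
successive cancellation decoding is at most the sum of their Bhattacharyya
parameters \cite[Prop.~2]{Arikan}. Hence, if $P_e(N,R)$ is the least such error
probability among polar codes of length $N$ and rate at least $R$, then
\begin{equation}\label{eq:code}
P(Z_n\le\gamma)\ge R\quad\Longrightarrow\quad P_e(N,R)\le N\gamma.
\end{equation}

\subsection{Summary of results}

We prove the following two theorems of \cite{AT}.

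\begin{Theorem}\label{thm:code}
For every B-DMC $W$, every $R<I(W)$, and every $\beta<\frac12$, we have
$P_e(N,R)=o(2^{-N^\beta})$.
\end{Theorem}

\begin{Theorem}\label{thm:pol}
For every B-DMC $W$ and every $\beta<\frac12$,
\begin{equation}\label{eq:direct}
\lim_{n\to\infty}P(Z_n\le2^{-N^\beta})=I(W).
\end{equation}
If $I(W)<1$ and $\beta>\frac12$, then
\begin{equation}\label{eq:converse}
\lim_{n\to\infty}P(Z_n\ge2^{-N^\beta})=1.
\end{equation}
\end{Theorem}

Theorem~\ref{thm:code} follows from \eqref{eq:code} and \eqref{eq:direct} on
taking $\gamma=2^{-N^{\beta'}}$ with $\max\{\beta,0\}<\beta'<\frac12$.

The proof in \cite{AT} passes to extremal processes, obtains an exponential
bound for them, and then bootstraps it. The simplest proof known to us is that
of Tal \cite{Tal}, which also covers larger kernels. It takes as a hypothesis
that $Z_n$ converges a.s.\ to a 0-1 valued limit, and the martingale argument
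of \cite{Arikan} is needed to supply this hypothesis and the law of the limit.
It then waits until $Z_n$ stays small, absorbs the factor 2 of \eqref{eq:Z}
into the exponents, and controls the resulting losses with the strong law of
large numbers.

We shorten both stages. Dividing $\log(1/Z_n)$ by $2^{B_1+\cdots+B_n}$ gives a
sequence that decreases along every path, so its limit $V$ exists for free.
The entire effect of the factor 2 is then bounded by one geometric series
(Lemma~\ref{lem:series}), with no waiting time and no loss in the exponent.
A maximum principle (Lemma~\ref{lem:max}) shows directly that $V>0$ with
probability at least $I(W)$. Polarization thus becomes a consequence of the
proof instead of an input to it.

Several ingredients have precedents. The converse argument is the one in
\cite{AT}. Hassani and Urbanke \cite[Lemma~6]{HU} compared $\log(1/Z_n)$ with
$2^{B_1+\cdots+B_n}$ for small $Z_0$; see also \cite{HAU}, where run lengths
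are analyzed. Lemma~\ref{lem:series} is a first-moment relative of those
bounds, weaker in its dependence on $Z_0$ but sufficient here. Polarization was
proved without the martingale convergence theorem in \cite{GX} and
\cite{Alsan}, by measuring the progress made in each step, and repeated
squaring was used to force polarization in \cite{STA}. Working near the
supremum of a harmonic function is a classical device, familiar from Liouville
theorems for random walks. We have not found its application to $I(W)-P(V>0)$
in earlier work.

\section{Problem restatement}\label{sec:restate}

Following \cite{AT}, we isolate the properties of $\{Z_n\}$ that matter.

\begin{Definition}
The class $\mathcal Z$ consists of the processes $\{Z_n\}$ with values in
$(0,1]$ such that $Z_0$ is constant, $Z_n$ is a function of $B_1,\ldots,B_n$,
and
\begin{align*}
Z_{n+1}&=Z_n^2&&\text{if }B_{n+1}=1,\\
Z_{n+1}&\in[Z_n,2Z_n]&&\text{if }B_{n+1}=0.
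\end{align*}
\end{Definition}

This class contains the process of every channel with $Z(W)>0$. It also
contains the class studied in \cite{AT}, where the event $\{Z_n\to0\}$ is
written $\{Z_\infty=0\}$. So the next statement, which we obtain along the way,
includes Theorem~3 of \cite{AT}.

\begin{Theorem}\label{thm:abstract}
Let $\{Z_n\}\in\mathcal Z$. If $\beta<\frac12$, then
\[
\liminf_{n\to\infty}P(Z_n\le2^{-N^\beta})\ge P(Z_n\to0).
\]
If $\beta>\frac12$, then \eqref{eq:converse} holds.
\end{Theorem}

For $\{Z_n\}\in\mathcal Z$, define
\[
L_n=\log\frac1{Z_n},\quad S_n=\sum_{i=1}^nB_i,\quad V_n=2^{-S_n}L_n.
\]
If $B_{n+1}=1$, both $L_n$ and $2^{S_n}$ double. Otherwise $S_n$ is unchanged
and $L_n$ drops by at most 1. This gives

\begin{Observation}
On every sample path,
\begin{equation}\label{eq:step}
0\le V_n-V_{n+1}\le2^{-S_n}.
\end{equation}
Hence $V_n$ decreases to a limit $V\ge0$, and
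\begin{equation}\label{eq:sandwich}
2^{S_n}V\le L_n\le2^{S_n}L_0.
\end{equation}
\end{Observation}

\section{Proof of the converse part}

Let $\beta>\frac12$. By \eqref{eq:sandwich} and the weak law of large numbers,
\[
P(Z_n\ge2^{-N^\beta})\ge P(2^{S_n-\beta n}L_0\le1)\to1.
\]
This proves the converse in Theorem~\ref{thm:abstract}. It proves the converse
in Theorem~\ref{thm:pol} too, since $I(W)<1$ implies $Z(W)>0$ by
\eqref{eq:IZ}.

\section{Proof of the direct part}

Let $\beta<\frac12$. Now $2^{S_n-\beta n}\to\infty$ in probability, so
\eqref{eq:sandwich} gives
\begin{equation}\label{eq:reduction}
P(Z_n\le2^{-N^\beta})\ge P(2^{S_n-\beta n}V\ge1)\to P(V>0).
\end{equation}
It remains to bound $P(V>0)$ from below.

\subsection{A geometric series}

\begin{Lemma}\label{lem:series}
For every $\{Z_n\}\in\mathcal Z$ and every $m\ge0$,
\[
E[L_m\ind_{\{V=0\}}]\le4.
\]
\end{Lemma}
\begin{IEEEproof}
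Sum \eqref{eq:step} over $n\ge m$ and multiply by $2^{S_m}$:
\[
0\le L_m-2^{S_m}V\le\sum_{n\ge m}2^{-(S_n-S_m)}.
\]
Since $E[2^{-B_i}]=\frac34$, the right side has mean
$\sum_{j\ge0}(\frac34)^j=4$.
\end{IEEEproof}

On $\{Z_n\to0\}$ we have $L_m\to\infty$. By Lemma~\ref{lem:series} and Fatou's
lemma, $V>0$ a.s.\ on that event. With \eqref{eq:reduction}, this proves
Theorem~\ref{thm:abstract}.

\subsection{A maximum principle}

For a channel $U$ with $Z(U)>0$, let $L(U)=\log(1/Z(U))$, and let $p(U)$ be the
value of $P(V>0)$ for the process started at $U$. Deleting the first step of a
path multiplies $V$ by $2^{B_1}$, which does not affect whether $V>0$.
Therefore
\begin{equation}\label{eq:p}
p(U^-)+p(U^+)=2p(U).
\end{equation}

\begin{Lemma}\label{lem:max}
If $Z(W)>0$, then $p(W)\ge I(W)$.
\end{Lemma}
\begin{IEEEproof}
Let $g=I-p$, and let $M\le1$ be the supremum of $g$ over $W$ and all its
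descendants under the transform. Suppose that $M>0$.

First, $L$ is confined to a fixed range wherever $g\ge M/2$. Indeed, by
\eqref{eq:IZ} and by Lemma~\ref{lem:series} with $m=0$,
\[
g\le I\le\sqrt{1-4^{-L}}\le\sqrt{2L},\qquad gL\le(1-p)L\le4.
\]
Thus
\begin{equation}\label{eq:window}
g(U)\ge M/2\quad\Longrightarrow\quad M^2/8\le L(U)\le8/M.
\end{equation}

Second, $M-g$ is nonnegative, and by \eqref{eq:I} and \eqref{eq:p} its value at
$U$ is the average of its values at $U^-$ and $U^+$. So a plus step at most
doubles $M-g$, while it exactly doubles $L$.

Fix $k$ with $2^k>64/M^3$, and then choose $U$ with $M-g(U)\le2^{-k}M/2$. Let
$U'$ be obtained from $U$ by $k$ plus steps. Then $g\ge M/2$ at both $U$ and
$U'$, yet
\[
L(U')=2^kL(U)\ge2^kM^2/8>8/M,
\]
contrary to \eqref{eq:window}. Hence $M\le0$.
\end{IEEEproof}

\subsection{Proof of \eqref{eq:direct}}

If $Z(W)=0$, then $Z_n=0$ for all $n$ and $I(W)=1$, so \eqref{eq:direct} holds.
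Otherwise, \eqref{eq:reduction} and Lemma~\ref{lem:max} give
\[
\liminf_{n\to\infty}P(Z_n\le2^{-N^\beta})\ge p(W)\ge I(W).
\]
In the other direction, \eqref{eq:IZ} gives
\[
I(W)=E[I_n]\ge(1-2^{-N^\beta})\,P(Z_n\le2^{-N^\beta}).
\]
This proves \eqref{eq:direct} for $0<\beta<\frac12$, and with it
Theorem~\ref{thm:code}. It also shows that $p(W)=I(W)$.

For $\beta\le0$ the threshold $2^{-N^\beta}$ does not tend to zero. The upper
bound in \eqref{eq:direct} is then a statement about the bad channels and plays
no part in the coding theorem. We prove it in the Appendix.

\begin{Remark}
The argument yields more than the exponent. For $Z(W)>0$, the proof of
Lemma~\ref{lem:series} shows that
\[
E\bigl|\log(1/Z_n)-2^{S_n}V\bigr|\le4\quad\text{for all }n.
\]
Moreover, on the event $\{V>0\}$, which has probability $I(W)$,
\eqref{eq:sandwich} shows that $\log\log(1/Z_n)-S_n$ is bounded along each
path. So the fluctuations of $\log\log(1/Z_n)$ on this event are those of a
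simple random walk, in agreement with the Gaussian refinement of
Theorem~\ref{thm:pol} in \cite{HMTU}.
\end{Remark}

\section{Open problems}

Lemma~\ref{lem:max} is qualitative: it says nothing about how fast $P(0<V<t)$
vanishes as $t\to0$. It would be interesting to determine this rate and to
compare it with the scaling exponent studied in \cite{HAU}.

We have also treated only the $2\times2$ transform. The proof of
Lemma~\ref{lem:max} relies on a branch that squares $Z$ exactly. We leave open
whether an equally short argument handles every polarizing kernel.

\appendix[The upper bound in \eqref{eq:direct} for $\beta\le0$]

The cases $Z(W)\in\{0,1\}$ are trivial, so let $0<Z(W)<1$. Put $X_n=1-Z_n^2$.
On $\{V>0\}$ we have $Z_n\to0$ a.s.\ by \eqref{eq:sandwich}, and hence
$I_n\to1$. Therefore
\[
E[I_n\ind_{\{V=0\}}]\to I(W)-p(W)=0.
\]
As $X_n\le2I_n$ by \eqref{eq:IZ}, $X_n\to0$ in probability on $\{V=0\}$.

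We need the known inequality $1-Z(U^-)^2\le(1-Z(U)^2)^2$ (see \cite{HAU}),
whose proof we recall. Let $q$ be the posterior probability of input 0 given
the output of $U$, under a uniform input, and let $A=2\sqrt{q(1-q)}$. Then
$Z(U)=E[A]$ and
\[
Z(U^-)=E\sqrt{1-(1-A_1^2)(1-A_2^2)},
\]
where $A_1,A_2$ are independent copies of $A$. The square root is convex in
each variable separately, so two applications of Jensen's inequality give the
claim.

Thus $X_{n+1}\le X_n^2$ if $B_{n+1}=0$, and $X_{n+1}\le2X_n$ if $B_{n+1}=1$.
Put $S_n'=n-S_n$ and $V_n'=2^{-S_n'}\log(1/X_n)$. Then
$V_{n+1}'\ge V_n'-2^{-S_n'}$, where we allow the value $+\infty$. With
$V'=\liminf_nV_n'$, summing as in Lemma~\ref{lem:series} gives
\[
E[\log(1/X_m)\ind_{\{V'=0\}}]\le4\quad\text{for all }m.
\]
Hence $V'>0$ a.s.\ on $\{V=0\}$, and the weak law of large numbers gives
\[
P(V=0,\;X_n>2^{-N^{1/4}})\to0.
\]
For $\beta\le0$, the event $Z_n\le2^{-N^\beta}$ forces
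$X_n\ge1-2^{-N^\beta}\ge N^\beta/2$, which exceeds $2^{-N^{1/4}}$ for large
$n$. So $\limsup_nP(Z_n\le2^{-N^\beta})\le P(V>0)=I(W)$.

\end{document}
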